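\documentclass{elsarticle}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\V{\mathbb V}
\def\A{\mathcal A}
\def\OO{\mathcal O}
\def\vol{\operatorname{vol}}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{de}[lem]{Definition}
\newtheorem{pozn}[lem]{Remark}

\begin{document}

\begin{frontmatter}

\title{Description of spectra of Pisot numbers\\ and of other algebraic bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum $X^m(\beta)$ of $\beta>1$ consists of the finite sums of powers
of $\beta$ with digits $0,1,\dots,m$. For every Pisot number of degree $d$, we
show that outside an initial segment the distances between consecutive points
have exact order $m^{1-d}$, and that the number of their values is bounded
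independently of $m$. We determine the smallest and the largest recurring
distance for all $m$ outside a set with logarithmic counting function, and all
frequencies up to $O(1/m)$. With digits of both signs, or in base $-\beta$,
the spectrum is a regular cut-and-project set as soon as there are more than
$\beta$ digits. Finally, $\beta$ is algebraic if and only if, for some $m$,
boundedly many distances occur in each interval $[T,2T]$. For large $m$ their
order is given by the Mahler measure.
\end{abstract}

\end{frontmatter}

\section{Introduction}

For a real number $\beta>1$ and an integer $m\geq1$, consider the spectrum
$$
X^m(\beta)=\Big\{\sum_{j=0}^n a_j\beta^j : n\geq0,\ a_j\in\{0,1,\dots,m\}\Big\}
=\{0=y_0<y_1<\cdots\}\,.
$$
In 1990, Erd\H{o}s, Jo\'o and Komornik~\cite{EJK} asked how the distances
$y_{k+1}-y_k$ behave. Much of the subsequent work concerns
$$
l^m(\beta)=\liminf_{k\to\infty}(y_{k+1}-y_k)\quad\text{and}\quad
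L^m(\beta)=\limsup_{k\to\infty}(y_{k+1}-y_k)\,.
$$
After contributions of Bugeaud~\cite{Bugeaud}, Akiyama and Komornik~\cite{AK}
and others, Feng~\cite{Feng} proved that for $m>\beta-1$ one has
$l^m(\beta)>0$ exactly when $\beta$ is a Pisot number, i.e.\ an algebraic
integer whose other conjugates lie in the open unit disc. For one Pisot number
and one value of $m$, the distances can be computed by the methods found in
2002 by Borwein and Hare~\cite{BH02} and by Feng and Wen~\cite{FW}; see also
Garth and Hare~\cite{GH}.

Much less is known when $m$ varies. In 2000, Komornik, Loreti and
Pedicini~\cite{KLP} found $l^m$ for the golden ratio. Komatsu~\cite{Komatsu}
and Borwein and Hare~\cite{BH03} did the same for quadratic Pisot units. For
these units, Mas\'akov\'a, Pastir\v{c}\'akov\'a and Pelantov\'a~\cite{MPP},
continuing work of Hare~\cite{Hare}, showed that at most three distances recur
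and computed their frequencies. Hejda and Pelantov\'a~\cite{HP} treated a class
of non-real cubic units. In all these cases a single conjugate lies in the unit
disc, and the spectrum is governed by an interval. For Pisot numbers $\beta<2$
of any degree, a lower bound on $L^m(\beta)$ is due to Za\"imi~\cite{Zaimi}.

Our first result holds for all Pisot numbers, units or not.

\begin{thm}\label{t:pisot}
Let $\beta$ be a Pisot number of degree $d$. There is a constant $N=N(\beta)$
such that, for every $m>\beta-1$, the distances $y_{k+1}-y_k$ with $y_k\geq m$
take at most $N$ values, all lying between $m^{1-d}/N$ and $Nm^{1-d}$.
\end{thm}

The lower bound is Garsia's~\cite{Garsia}. What is new is that all the
distances have this order, and that so few of them occur.
Theorem~\ref{t:explicit} identifies $l^m(\beta)$ and $L^m(\beta)$ with the
extreme return times to an explicit convex body, for all but $O(\log Q)$ of the
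integers $m\leq Q$. It also gives the frequencies up to $O(1/m)$. In
Section~\ref{sec:three} we deduce that the three-distance theorem
of~\cite{MPP} fails for every Pisot number of degree at least $3$.

If $m>\beta-1$ and $\beta$ is not a Pisot number, infinitely many distances
occur. One may still count them scale by scale, and then the dividing line
turns out to be algebraicity. For algebraic $\beta$, let
$P(t)=\sum_{k=0}^dp_kt^k$, $p_d>0$, be its minimal polynomial over $\Z$, with
roots $\beta=\beta_1,\dots,\beta_d$. Put
$$
\Lambda=\sum_{k=0}^d|p_k|\,,\qquad M=p_d\prod_{i=1}^d\max\{1,|\beta_i|\}\,,
\qquad r=\#\{i:|\beta_i|=1\}\,.
$$

\begin{thm}\label{t:algebraic}
Let $\beta>1$.
\begin{enumerate}[(i)]
\item If $\beta$ is algebraic, there is $N=N(\beta)$ such that, for all
$m>\Lambda+\beta$ and all $T>0$, the distances $y_{k+1}-y_k$ with
$T\leq y_k\leq2T$ take at most $N$ values, and the ratio of any two of them is
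at most $N$. For each such $m$ one has, as $k\to\infty$,
\begin{equation}\label{eq:order}
y_{k+1}-y_k\asymp y_k^{\,1-\log M/\log\beta}\,(\log y_k)^{-r}\,,
\end{equation}
with constants depending on $\beta$ and $m$.
\item Conversely, suppose that for some $m$ and all $T>0$ these distances take
at most $N$ values. Then $\beta$ is algebraic of degree at most $N$.
\end{enumerate}
\end{thm}

We also consider the modified spectra introduced in~\cite{MPP},
$$
X^{\A}(\alpha)=\Big\{\sum_{j=0}^na_j\alpha^j : n\geq0,\ a_j\in\A\Big\}\,,
\qquad\alpha=\pm\beta\,,
$$
where $\A\ni0$ is a finite set of consecutive integers. For quadratic units
they are known to be cut-and-project sets. This remains true for every Pisot
number, under the same assumptions on the digits.

\begin{thm}\label{t:modified}
Let $\beta$ be an irrational Pisot number and $\#\A>\beta$. Assume that
$\alpha=-\beta$, or that $\alpha=\beta$ and $\pm1\in\A$. Then $X^\A(\alpha)$ is
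a regular cut-and-project set. The number of its distances is bounded in terms
of $\beta$ alone, and its gap sequence codes an exchange of that many domains.
\end{thm}

Combined with Feng's theorem, this gives a dichotomy. For non-integer
$\beta<m+1$, the set $X^m(\beta)-X^m(\beta)$ is either dense in $\R$ or a
regular cut-and-project set. For Pisot units, Bandt and Meyer~\cite{BM}
recently showed that the \emph{maximal} discrete solution of $X=\beta X+\A$ in
the ring of integers is a cut-and-project set. The spectrum is the smallest
solution containing $0$, and the difficulty is to show that it misses so few
points.

Instead of expanding the conjugate of a number digit by digit, we first allow
real digits, which turns the problem into a convex one. We then round the
digits modulo $P$. This proves Theorems~\ref{t:pisot} and~\ref{t:algebraic}.
The smallest alphabets in Theorem~\ref{t:modified} require in addition Barge's
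theorem~\cite{Barge} that Pisot numbers are weakly finitary. We begin with the
lattices on which both arguments take place.

\section{Lattices and cut-and-project sets}\label{sec:cap}

Unless stated otherwise, the constants implied by $\ll$, $\asymp$ and $O$
depend only on $\beta$. In particular, they do not depend on $m$.

Let $\beta$ be algebraic. For $x\in\Q(\beta)$, denote by $x_i$ the image of $x$
under $\beta\mapsto\beta_i$. The vector $\iota(x)=(x_1,\dots,x_d)$ lies in the
$d$-dimensional real space
$$
\V=\{z\in\C^d : z_k=\overline{z_i}\text{ whenever }\beta_k=\overline{\beta_i}\}\,,
$$
which has the basis $\iota(1),\dots,\iota(\beta^{d-1})$. For $n\geq d$, the
group $\Gamma_n=\Z+\Z\beta+\dots+\Z\beta^{n-1}$ is therefore mapped onto a
lattice in $\V$. The next lemma is a standard property of lattices coming from
number fields, cf.~\cite{Skriganov}. We need it uniformly in $n$.

\begin{lem}\label{l:box}
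There is $C=C(\beta)$ with the following properties. Let $n\geq d$, let
$z,b\in\V$ with all $b_i>0$, and put $v=p_d^{\,n}b_1\cdots b_d$.
\begin{enumerate}[(i)]
\item Every non-zero $x\in\Gamma_n$ satisfies $|x_1\cdots x_d|\geq p_d^{-n}$.
\item At most $C(1+v)$ elements $x\in\Gamma_n$ satisfy $|x_i-z_i|\leq b_i$ for
all $i$.
\item If $v\geq C$, then at least one element does.
\end{enumerate}
\end{lem}

\begin{proof}
Write $x=G(\beta)$ with $G\in\Z[t]$, $\deg G<n$. Then
$p_d^{\deg G}x_1\cdots x_d$ is the resultant of $P$ and $G$, a non-zero
integer. This gives (i).

If $k\beta^n\in\Gamma_n$ with $k\in\Z$, then $p_d\mid k$ by Gauss's lemma.
Hence $[\Gamma_{n+1}:\Gamma_n]\geq p_d$, and $\iota(\Gamma_n)$ has covolume
$O(p_d^{-n})$. Multiply the $i$-th coordinate of $\V$ by $v^{1/d}/b_i$. This
map has determinant $p_d^{\,n}$, so the new lattice has covolume $O(1)$. By
(i), its non-zero vectors have maximum norm at least $1$. By Minkowski's second
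theorem its successive minima are $O(1)$, and so is its covering radius. The
given box has become a ball of radius $v^{1/d}$ in the maximum norm, and (ii)
and (iii) follow.
\end{proof}

In the rest of this section, $\beta$ is a Pisot number of degree $d\geq2$. Then
$\Gamma_n=\Z[\beta]=:\OO$ for $n\geq d$. Write $x'=(x_2,\dots,x_d)$, and let
$E\cong\R^{d-1}$ be the corresponding factor of $\V$. In order to include
non-units, put
$$
\widehat\OO=\varprojlim\OO/\beta^n\OO\,,\qquad H=E\times\widehat\OO\,,\qquad
x^\star=(x',x)\in H\quad(x\in\OO)\,.
$$
The ring $\widehat\OO$ is compact, and it is trivial when $\beta$ is a unit.
The pairs $(x,x^\star)$ form a lattice in $\R\times H$. For each $n$, the group
$(\beta^n\OO)'$ contains arbitrarily short spanning sets of $E$, so it is dense
in $E$. Hence $\OO^\star$ is dense in $H$.

\begin{de}
The cut-and-project set with a relatively compact window $S\subset H$ is
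$\Sigma(S)=\{x\in\OO : x^\star\in S\}$. It is regular if $S$ has non-empty
interior and its boundary has Haar measure zero.
\end{de}

Multiplication by $\beta$ is an injective, continuous and open endomorphism of
$H$. It scales Haar measure by a constant, and its iterates tend to $0$
uniformly on compact sets. If $x^\star\in\beta^nH$, then $x\in\beta^n\OO$.
Therefore
\begin{equation}\label{eq:scaling}
\Sigma(u^\star+\beta^nS)=u+\beta^n\Sigma(S)\qquad(u\in\OO)\,.
\end{equation}
We will use the following theorem of Schlottmann~\cite{Schlottmann}.

\begin{prop}\label{p:density}
There is a Haar measure $\mu$ on $H$ such that, for every relatively compact
$S$ with $\mu(\partial S)=0$, the ratio $\#(\Sigma(S)\cap I)/|I|$ tends to
$\mu(S)$ as the length of the interval $I$ tends to infinity, uniformly in the
position of $I$.
\end{prop}

In particular, $\Sigma(S)$ has bounded gaps whenever $S$ has interior points.
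Let $\Sigma(S)$ be regular. Its points followed by the distance $\Delta$ form
the set $\Sigma(S_\Delta)$, where
\begin{equation}\label{eq:domains}
S_\Delta=\big(S\cap(S-\Delta^\star)\big)\setminus
\bigcup_{x\in\OO,\ 0<x<\Delta}(S-x^\star)\,.
\end{equation}
Only finitely many sets in the union meet $S$, so $\mu(\partial S_\Delta)=0$,
and $\Delta$ has frequency $\mu(S_\Delta)/\mu(S)$. As $\Delta$ runs over the
distances of $\Sigma(S)$, both families $(S_\Delta)$ and
$(S_\Delta+\Delta^\star)$ partition $S$ up to a null set. The gap sequence thus
codes an orbit of the \emph{exchange of domains} $z\mapsto z+\Delta^\star$,
$z\in S_\Delta$.

\section{Representations with real digits}\label{sec:digits}

Put $\sigma_n=1+\beta+\dots+\beta^{n-1}$, and let $X^m_n$ be the set of sums
$\sum_{j<n}a_j\beta^j$ with $a_j\in\{0,\dots,m\}$. Thus $X_0^m=\{0\}$ and
$X^m_{n+k}=X^m_n+\beta^nX^m_k$. We first recall the greedy algorithm.

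\begin{lem}\label{l:greedy}
Let $m\geq\beta-1$ and $0\leq y<m\sigma_n+1$. Then $0\leq y-h<1$ for some
$h\in X^m_n$. In particular, all distances in $X^m(\beta)$ are at most $1$.
\end{lem}

\begin{proof}
The case $n=0$ is clear. If $0\leq y<m\sigma_{n+1}+1$, put
$a=\min\{m,\lfloor y\beta^{-n}\rfloor\}$. Since $\beta^n\leq m\sigma_n+1$, we
have $0\leq y-a\beta^n<m\sigma_n+1$, and induction applies.
\end{proof}

The second lemma is Babai's rounding procedure~\cite{Babai}, applied to the
lattice of multiples of $P$. The length $\Lambda$ plays a similar role in
symbolic covers of algebraic dynamical systems~\cite{ES}.

\begin{lem}\label{l:round}
Let $\beta$ be algebraic, $n\geq d$ and $x\in\Gamma_n$. Suppose that a real
polynomial $F(t)=\sum_{j<n}f_jt^j$ satisfies $F(\beta_i)=x_i$ for all $i$, and
that $\Lambda/2\leq f_j\leq m-\Lambda/2$ for all $j<n$. Then $x\in X^m_n$.
\end{lem}

\begin{proof}
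Write $x=G(\beta)$ with $G\in\Z[t]$, $\deg G<n$. As $G-F$ vanishes at all roots
of $P$, we have $G-F=PD$ with $D\in\R[t]$, $\deg D<n-d$. Let $\widetilde D$
arise by rounding each coefficient of $D$ to a nearest integer. The polynomial
$$
G-P\widetilde D=F+P\,(D-\widetilde D)
$$
has degree less than $n$ and takes the value $x$ at $\beta$. Its coefficients
are integers which differ from those of $F$ by at most $\Lambda/2$.
\end{proof}

\section{Distances in classical spectra}\label{sec:classical}

Let $\beta>1$ be algebraic, $m>\Lambda+\beta$ and $T\geq T_0$, where $T_0$ is a
sufficiently large constant depending only on $\beta$. Let $n$ be the largest
integer with $\Lambda\sigma_n\leq T$. Then $n\geq d$ and $\beta^n\asymp T$.
Consider the polytope
$$
\mathcal P=\Big\{(w_0,\dots,w_{n-d})\in[0,m]^{n-d+1} :
\sum_jw_j\beta^j\leq3T\Big\}\,,
$$
and define
$$
b_i=\max_{w\in\mathcal P}\sum_jw_j|\beta_i|^j\quad(1\leq i\leq d)\,,\qquad
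\delta=\frac1{p_d^{\,n}\,b_2\cdots b_d}\,.
$$
Since $(1,\dots,1)\in\mathcal P$, we have
\begin{equation}\label{eq:b}
\sum_{j=0}^{n-d}|\beta_i|^j\leq b_i\leq m\sum_{j=0}^{n-d}|\beta_i|^j\,.
\end{equation}
In particular, $b_i\gg\max\{1,|\beta_i|\}^n$, $b_1\gg T$ and $\delta\leq1$. We
will show that the numbers $b_i$ measure the spread of the conjugates of the
spectrum, both from outside and from inside.

\begin{lem}\label{l:outer}
There is $k_0=k_0(\beta)\geq0$ such that every $x\in X^m(\beta)$ with
$x\leq3T$ belongs to $\Gamma_{n+k_0}$ and satisfies $|x_i|\ll b_i$ for all $i$.
\end{lem}

\begin{proof}
The digits of $x$ satisfy $a_j\leq3T\beta^{-j}\ll\beta^{n-j}$. So they vanish
for $j\geq n+k_0$, and they are $O(1)$ for $j>n-d$. As
$(a_0,\dots,a_{n-d})\in\mathcal P$, we obtain
$|x_i|\leq b_i+O(\max\{1,|\beta_i|\}^n)\ll b_i$.
\end{proof}

\begin{lem}\label{l:inner}
If $\nu\geq n$ and $T\leq y\leq m\sigma_\nu-m\sigma_n$, then $y$ lies within
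$O(\delta)$ of a point of $X^m_\nu$.
\end{lem}

\begin{proof}
We first construct perturbations of the digits which move the conjugates
independently. Let $w\in\mathcal P$ be the average of $d$ vectors at which
$b_1,\dots,b_d$ are attained. The polynomials
$$
S_i(t)=\sum_{j=0}^{n-d}w_j\Big(\frac{|\beta_i|}{\beta_i}\Big)^jt^j
\quad\text{satisfy}\quad
S_i(\beta_i)=\sum_jw_j|\beta_i|^j\geq\frac{b_i}d\,.
$$
Let $\Pi_i$ be the polynomial of degree $d-1$ which equals $1$ at $\beta_i$ and
$0$ at the other roots of $P$. For $z\in\V$, put
$$
G_z(t)=\sum_{i=1}^d\frac{z_i}{S_i(\beta_i)}\,\Pi_i(t)S_i(t)\,.
$$
Then $\deg G_z<n$ and $G_z(\beta_i)=z_i$. The coefficients of $G_z$ are real,
because complex conjugate roots contribute complex conjugate terms. Put also
$$
V(t)=\sum_{j<n}v_jt^j=(1+t+\dots+t^{d-1})\sum_{j=0}^{n-d}w_jt^j\,,
$$
so that $0\leq v_j\leq dm$ and $V(\beta)\leq3\sigma_dT$. If
$|z_i|\leq\varepsilon b_i$ for all $i$, then the $j$-th coefficient of $G_z$ is
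$O(\varepsilon v_j)$.

Choose $\kappa=\kappa(\beta)>0$ so small that $6\kappa\sigma_d\leq1$, and that
$2\kappa dm\leq m-\Lambda-\beta$ for all integers $m>\Lambda+\beta$. Then fix
$\varepsilon=\varepsilon(\beta)>0$ such that the above coefficients have
modulus at most $\kappa v_j$.

Next we represent $y$. The number $y-\kappa V(\beta)-\frac\Lambda2\sigma_n$ is
at least $T-\frac T2-\frac T2=0$ and at most $\beta^nm\sigma_{\nu-n}$. By
Lemma~\ref{l:greedy}, it equals $\beta^n(h+\theta)$ with $h\in X^m_{\nu-n}$ and
$0\leq\theta<1$. Thus
$$
y=\beta^nh+F(\beta)\,,\qquad F(t)=\kappa V(t)+s\,(1+t+\dots+t^{n-1})\,,
$$
where $s=\frac\Lambda2+\theta\beta^n/\sigma_n$ lies in
$[\frac\Lambda2,\frac\Lambda2+\beta]$. For $|z_i|\leq\varepsilon b_i$, the
coefficients of $F+G_z$ belong to
$$
[s,\,s+2\kappa dm]\subset[\tfrac\Lambda2,\,m-\tfrac\Lambda2]\,.
$$
By Lemma~\ref{l:round}, every $x\in\Gamma_n$ with
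$|x_i-F(\beta_i)|\leq\varepsilon b_i$ for all $i$ lies in $X^m_n$.

Finally, Lemma~\ref{l:box}(iii) provides $x\in\Gamma_n$ such that
$$
|x-F(\beta)|\leq C\varepsilon^{1-d}\delta\,,\qquad
|x_i-F(\beta_i)|\leq\varepsilon b_i\quad(2\leq i\leq d)\,.
$$
Since $\delta\leq1$ and $b_1\gg T$, we have
$C\varepsilon^{1-d}\delta\leq\varepsilon b_1$ if $T_0$ is large. Hence
$x\in X^m_n$, and $\beta^nh+x\in X^m_\nu$ is the required point.
\end{proof}

\begin{prop}\label{p:scale}
The distances $\Delta=y_{k+1}-y_k$ with $T\leq y_k\leq2T$ satisfy
$\Delta\asymp\delta$, their conjugates satisfy $|\Delta_i|\ll b_i$, and they
take $O(1)$ values.
\end{prop}

\begin{proof}
By Lemma~\ref{l:greedy}, $y_{k+1}\leq3T$. Lemma~\ref{l:outer} then gives
$\Delta\in\Gamma_{n+k_0}$ and $|\Delta_i|\ll b_i$, whence $\Delta\gg\delta$ by
Lemma~\ref{l:box}(i). Lemma~\ref{l:inner}, applied to the midpoint of the gap
with $\nu$ large, gives $\Delta\ll\delta$. All these distances therefore lie in
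one box with $v\ll p_d^{\,n+k_0}\delta\,b_2\cdots b_d\ll1$, and
Lemma~\ref{l:box}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:algebraic}]
(i) For $T\geq T_0$, the first assertion is Proposition~\ref{p:scale}. For
$T<T_0$ it holds because $[0,2T_0+1]\cap\bigcup_mX^m(\beta)$ is finite. If $m$
is fixed, then~\eqref{eq:b} gives $\delta\asymp(\beta/M)^nn^{-r}$, with
constants depending on $\beta$ and $m$. Taking $T=y_k$, we
obtain~\eqref{eq:order}.

(ii) Take $T=\beta^{N+1}$. The points $T$ and $T+\beta^j$, $0\leq j\leq N$,
belong to $X^m(\beta)\cap[T,2T]$. So the $N+1$ numbers $1,\beta,\dots,\beta^N$
lie in a group with $N$ generators, and they are linearly dependent over $\Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pisot}]
Let $m>\max\{\Lambda+\beta,T_0\}$ and $T\geq m$. Then
$(m,0,\dots,0)\in\mathcal P$. Together with~\eqref{eq:b}, this gives
\begin{equation}\label{eq:pisot}
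b_i\asymp m\quad(2\leq i\leq d)\,,\qquad\delta\asymp m^{1-d}\,.
\end{equation}
By Proposition~\ref{p:scale}, every distance with $y_k\geq m$ satisfies
$\Delta\asymp m^{1-d}$ and $|\Delta_i|\ll m$ for $i\geq2$. These bounds do not
depend on $T$, and $\Delta\in\Z[\beta]=\Gamma_d$. By Lemma~\ref{l:box}(ii),
there are $O(1)$ such numbers. For each of the finitely many remaining $m$, the
distances are at most $1$ and have bounded conjugates, so they form a finite
set.
\end{proof}

\section{Modified spectra are cut-and-project sets}\label{sec:modified}

From now on, $\beta$ is a Pisot number of degree $d\geq2$. In this section we
assume only $m>\beta-1$, which leaves no room for rounding. Its place is taken
by the following theorem of Barge~\cite{Barge}.

\begin{prop}\label{p:barge}
For every non-negative $f\in\Z[1/\beta]$ and every $\varepsilon>0$, there is
$g\in[0,\varepsilon)$ such that both $g$ and $f+g$ have finite greedy
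expansions in base $\beta$.
\end{prop}

Let $B=\{z\in E : |z_i|<1\text{ for all }i\}\times\widehat\OO$. The next lemma
adapts Akiyama's construction of exclusive points of tiles~\cite{Akiyama}.

\begin{lem}\label{l:word}
There are $n_0\geq1$ and $w\in X^m_{n_0}$ such that, for all $n\geq0$,
$$
x\in\Sigma(B),\quad 0\leq x\leq m\sigma_n\quad\Longrightarrow\quad
w+\beta^{n_0}x\in X^m_{n+n_0}\,.
$$
\end{lem}

\begin{proof}
By Lemma~\ref{l:greedy}, any such $x$ equals $h+f$ with $h\in X^m_n$ and $f$ in
the finite set
$$
\Phi=\Big\{f\in\OO\cap[0,1) : |f_i|\leq1+\frac m{1-|\beta_i|}
\text{ for }i\geq2\Big\}\subset\Z[1/\beta]\,.
$$
Let $\mathcal F$ be the increasing union of the sets $\beta^{-k}X^m_k$. Greedy
digits are at most $m$, so $\mathcal F$ contains every number in $[0,1)$ with a
finite greedy expansion. We construct $g\geq0$ such that
$g+\max\Phi<1$ and $g+\Phi\subset\mathcal F$.

Suppose that $g+\max\Phi<1$ and $g+\Phi_0\subset\beta^{-k}X^m_k$ for some $k$
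and some subset $\Phi_0\subset\Phi$ containing $0$. This holds for $g=0$ and
$\Phi_0=\{0\}$. Given $f\in\Phi\setminus\Phi_0$, apply
Proposition~\ref{p:barge} to $f+g$. We obtain
$$
0\leq\tilde g<\min\{\beta^{-k},\,1-g-\max\Phi\}
$$
with a finite greedy expansion and with $f+g+\tilde g\in\mathcal F$. The first
$k$ digits of $\tilde g$ are zero, so also
$\tilde g+g+\Phi_0\subset\mathcal F$. We replace $g$ by $g+\tilde g$, add $f$
to $\Phi_0$, and repeat until $\Phi_0=\Phi$.

Now choose $n_0\geq1$ with $g+\Phi\subset\beta^{-n_0}X^m_{n_0}$, and put
$w=\beta^{n_0}g$. Then
$w+\beta^{n_0}x=\beta^{n_0}(g+f)+\beta^{n_0}h\in X^m_{n+n_0}$.
\end{proof}

The closure of $X^m(\beta)^\star$ in $H$ is the compact set
$$
\Omega=\Big\{\sum_{j\geq0}a_j(\beta^j)^\star : a_j\in\{0,\dots,m\}\Big\}\,.
$$

\begin{prop}\label{p:window}
There is a non-empty open set $U\subset\Omega$ with $\mu(\Omega\setminus U)=0$
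and the following property. For each compact $\mathcal C\subset U$ there is
$K>0$ such that, for all $n$,
$$
\Sigma(\mathcal C)\cap[K,\,m\sigma_n-K]\subset X^m_n\,.
$$
\end{prop}

\begin{proof}
With $w$ and $n_0$ from Lemma~\ref{l:word}, define the open set
$$
U=\bigcup_{j\geq0}\ \bigcup_{u\in X^m_j}
\big((u+\beta^jw)^\star+\beta^{j+n_0}B\big)\,.
$$
Finitely many of these sets cover $\mathcal C$. Let $J$ be the largest value of
$j+n_0$ among them, and put $K=m\sigma_J$. Take $x\in\Sigma(\mathcal C)$ with
$K\leq x\leq m\sigma_n-K$; note that $n\geq J$. By~\eqref{eq:scaling},
$$
x=u+\beta^j(w+\beta^{n_0}\xi)\,,\qquad u\in X_j^m,\quad\xi\in\Sigma(B),\quad
k:=j+n_0\leq J\,.
$$
Since $0\leq u+\beta^jw\leq m\sigma_k\leq K$, we have $\xi\geq0$ and
$\beta^k\xi\leq m\sigma_n-m\sigma_k=\beta^km\sigma_{n-k}$. Lemma~\ref{l:word}
now gives $x\in X^m_n$.

Every compact neighbourhood contained in $U$ contains $x^\star$ for arbitrarily
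large $x\in\OO$, and hence meets $X^m(\beta)^\star$. This proves
$U\subset\Omega$.

It remains to show that $D=\Omega\setminus U$ is a null set. Put
$S=\Omega-\Omega$. For $z\in\Omega$ and $j\geq0$, there is $u\in X^m_j$ with
$z\in u^\star+\beta^j\Omega$. Then $z+\beta^jS$ contains $u^\star+\beta^jU$,
which is a subset of $U$ by definition. Consequently,
$$
\frac{\mu\big(D\cap(z+\beta^jS)\big)}{\mu(\beta^jS)}\leq
1-\frac{\mu(U)}{\mu(S)}<1\qquad(z\in D)\,.
$$
The normalized indicator functions of the sets $\beta^jS$ form an approximate
identity on $H$. So the left side, as a function of $z\in H$, converges in
$L^1(H)$ to the indicator function of $D$. This forces $\mu(D)=0$.
\end{proof}

Any set lying between $U$ and $\Omega$ has its boundary in $\Omega\setminus U$,
so it defines a regular cut-and-project set. Denote by $\rho_m(\Delta)$ the
natural density of $\{k : y_{k+1}-y_k=\Delta\}$.

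\begin{coro}\label{c:classical}
The spectrum $X^m(\beta)$ is obtained from $\Sigma(\Omega)\cap[0,\infty)$ by
deleting a set of density zero. All frequencies exist, and
$\rho_m(\Delta)=\mu(\Omega_\Delta)/\mu(\Omega)$ in the notation
of~\eqref{eq:domains}.
\end{coro}

\begin{proof}
Given $\varepsilon>0$, choose a compact $\mathcal C\subset U$ with
$\mu(\partial\mathcal C)=0$ and $\mu(\Omega\setminus\mathcal C)<\varepsilon$.
All large elements of $\Sigma(\mathcal C)$ lie in $X^m(\beta)$. By
Proposition~\ref{p:density}, the deleted set has upper density at most
$\varepsilon$. Deleting one point removes two gaps and creates one, so the
frequencies are those of $\Sigma(\Omega)$.
\end{proof}

The deleted set can be infinite, even for quadratic units~\cite{MPP}. We now
show that no point of the open window is lost in the modified spectra.

\begin{proof}[Proof of Theorem~\ref{t:modified}]
Let $\A=\{a,\dots,A\}$ and $m=A-a>\beta-1$. Put $e_j=a$ if $\alpha^j>0$, and
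$e_j=-A$ otherwise. Then $X^\A(\alpha)$ is the increasing union of the sets
$$
c_n+X^m_n\,,\qquad c_n=\sum_{j<n}e_j\beta^j\,.
$$
The assumptions on $\alpha$ and $\A$ give $c_n\to-\infty$ and
$c_n+m\sigma_n\to+\infty$. Moreover, $c_n^\star$ converges to some $c\in H$,
and $X^\A(\alpha)^\star\subset c+\Omega$.

Let $x\in\Sigma(c+U)$, and let $\mathcal C\subset U$ be a compact neighbourhood
of $x^\star-c$. For large $n$ we have $x-c_n\in\Sigma(\mathcal C)$ and
$K\leq x-c_n\leq m\sigma_n-K$. By Proposition~\ref{p:window},
$x\in c_n+X^m_n$. Hence
$$
\Sigma(c+U)\subset X^\A(\alpha)\subset\Sigma(c+\Omega)\,.
$$
As $x\mapsto x^\star$ is injective, $X^\A(\alpha)=\Sigma(S)$ for
$S=(c+U)\cup X^\A(\alpha)^\star$. This window lies between $c+U$ and
$c+\Omega$, so the set is regular.

Let $m>\max\{\Lambda+\beta,T_0\}$ and $y\in\R$. Apply Lemma~\ref{l:inner} to
$y-c_\nu$, with $T=m$ and $\nu$ large. By~\eqref{eq:pisot}, $y$ lies within
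$O(m^{1-d})$ of $X^\A(\alpha)$. So every distance satisfies
$\Delta\ll m^{1-d}$, and clearly $|\Delta_i|\ll m$ for $i\geq2$. For the
remaining $m$, the same bounds follow from Lemma~\ref{l:greedy}. By
Lemma~\ref{l:box}(ii) there are $O(1)$ distances. The exchange of domains is
given by~\eqref{eq:domains}.
\end{proof}

\section{Exact distances and their frequencies}\label{sec:values}

The window $\Omega$ is in general complicated. For large $m$, however, it can
be replaced by a dilate of one symmetric convex body,
$$
W=\Big\{\sum_{j\geq0}t_j\,(\beta_2^j,\dots,\beta_d^j) :
t_j\in[-\tfrac12,\tfrac12]\Big\}\subset E\,.
$$
For $c\in E$ and $t>0$, write $S(c,t)=\{x\in\OO : x'\in c+tW\}$. This is a
regular cut-and-project set, with density proportional to $t^{d-1}$. Put
$o_m=\frac m2\sum_{j\geq0}(\beta^j)'$.

\begin{prop}\label{p:sandwich}
Let $m>(\beta+1)\Lambda$ and $0<t<m-\Lambda$. There is $K>0$ such that
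$$
S(o_m,t)\cap[K,\infty)\subset X^m(\beta)\subset S(o_m,m)\,.
$$
\end{prop}

\begin{proof}
The second inclusion holds because $|a_j-\frac m2|\leq\frac m2$ for every
digit. For the first, put $I=[\frac\Lambda2,m-\frac\Lambda2]$ and consider the
compact convex sets
$$
Z_n=\Big\{\Big(\frac1{\sigma_n}\sum_{j<n}f_j\beta^j,\
\sum_{j<n}f_j(\beta^j)'\Big) : f_j\in I\Big\}\subset\R\times E\,.
$$
As $n\to\infty$, the digits with $j<n/2$ contribute $o(1)$ to the first
coordinate, and the other digits contribute $o(1)$ to the second. Hence $Z_n$
converges in the Hausdorff metric to $I\times(o_m+(m-\Lambda)W)$. By convexity,
each compact subset of the interior of the limit lies in $Z_n$ for large $n$.
We apply this to $[\Lambda,m-\Lambda]\times(o_m+tW)$. By Lemma~\ref{l:round},
$$
S(o_m,t)\cap[\Lambda\sigma_n,\,(m-\Lambda)\sigma_n]\subset X^m_n
$$
for large $n$. These intervals cover a half-line, since
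$\sigma_{n+1}/\sigma_n\to\beta<(m-\Lambda)/\Lambda$.
\end{proof}

For $z\in tW$, define the return time
$$
R_t(z)=\min\{x\in\OO : x>0,\ z+x'\in tW\}\,.
$$
The point following $x$ in $S(c,t)$ is $x+R_t(x'-c)$. Since $W$ contains a box
and is contained in another, Lemma~\ref{l:box} shows that
$R_t(z)\asymp t^{1-d}$, and that
\begin{equation}\label{eq:few}
\#\{R_s(z) : t\leq s\leq2t,\ z\in sW\}=O(1)\,.
\end{equation}
Bounds of this kind for convex bodies are known from the higher-dimensional
Slater problem, see Haynes and Marklof~\cite{HM}. Put
$$
\lambda^-(t)=\min_{z\in tW}R_t(z)=\min\{x\in\OO : x>0,\ x'\in2tW\}\,,\qquad
\lambda^+(t)=\max_{z\in tW}R_t(z)\,.
$$

\begin{thm}\label{t:explicit}
Let $\beta$ be a Pisot number of degree $d\geq2$.
\begin{enumerate}[(i)]
\item For $m>(\beta+1)\Lambda$ and $\tilde m=m-\Lambda-1$,
$$
\lambda^-(m)\leq l^m(\beta)\leq\lambda^-(\tilde m)\,,\qquad
\lambda^+(m)\leq L^m(\beta)\leq\lambda^+(\tilde m)\,.
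$$
\item For all but $O(\log Q)$ of the integers $m\leq Q$, where $Q\geq2$,
$$
l^m(\beta)=\lambda^-(m)\quad\text{and}\quad L^m(\beta)=\lambda^+(m)\,.
$$
\item For all $m>\beta-1$,
$$
\sum_\Delta\Big|\,\rho_m(\Delta)-
\frac{\vol\{z\in mW : R_m(z)=\Delta\}}{\vol(mW)}\Big|=O\Big(\frac1m\Big)\,.
$$
\end{enumerate}
\end{thm}

\begin{proof}
The set where $R_t=\lambda^+(t)$ is non-empty, and it arises from $tW$ by
removing finitely many closed sets $tW-x'$. It therefore has interior points.
So $\lambda^+(t)$ is the largest distance of $S(c,t)$ for every $c$, and it
occurs arbitrarily far to the right. In particular $\lambda^+$ is
non-increasing, and $\lambda^-$ clearly is as well.

(i) The bounds on $L^m(\beta)$ and the lower bound on $l^m(\beta)$ now follow
from Proposition~\ref{p:sandwich}. Let $\Delta=\lambda^-(\tilde m)$ and
$t=\tilde m+\frac12$. Both points $\pm\Delta'/2$ are interior to $tW$. Hence
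there are arbitrarily large $x$ such that $x$ and $x+\Delta$ lie in $S(o_m,t)$,
and thus in $X^m(\beta)$. This gives $l^m(\beta)\leq\Delta$.

(ii) By~\eqref{eq:few}, the monotone functions $\lambda^\pm$ take $O(\log Q)$
values on $\{1,\dots,Q\}$. Each change of value causes
$\lambda^\pm(m)\neq\lambda^\pm(\tilde m)$ for at most $\Lambda+1$ integers $m$.
For all other $m>(\beta+1)\Lambda$, the bounds in (i) coincide.

(iii) We may assume $m>(\beta+1)\Lambda$. The ratios of volumes are the
frequencies of distances in $S(o_m,m)$. By Propositions~\ref{p:density}
and~\ref{p:sandwich}, the spectrum omits at most the proportion
$1-(\tilde m/m)^{d-1}=O(1/m)$ of the positive points of this set. Each omitted
point removes two gaps and creates one, and the estimate follows.
\end{proof}

\begin{pozn}
For the golden ratio $\tau$ we have $2W=[-\tau^2,\tau^2]$. Thus
$\lambda^-(m)=\tau^{-k}$, where $\tau^{k-2}\leq m<\tau^{k-1}$. For $m\geq2$
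this is the value of $l^m(\tau)$ found in~\cite{KLP}. In general, the numbers
$\lambda^-(t)$ are the best approximations of $0$ in $\Z[\beta]$ for the norm
with unit ball $2W$. They replace the continued fractions of the quadratic
case.
\end{pozn}

\section{Three distances do not suffice beyond degree two}\label{sec:three}

\begin{prop}
Let $\beta$ be a Pisot number of degree $d\geq3$. For all sufficiently large
$m$, at least $d+1$ distances occur infinitely often in $X^m(\beta)$.
\end{prop}

\begin{proof}
By Theorem~\ref{t:pisot}, a tail of $X^m(\beta)$ contains only recurring
distances. They generate the group $\OO$, because
$\beta^j=(\beta^n+\beta^j)-\beta^n$. So there are at least $d$ of them. Suppose
that there are exactly $d$, and that $m>(\beta+1)\Lambda$. Then they form a
basis of $\OO$. The homomorphism $\chi:\OO\to\Z$ sending each of them to $1$
maps the tail bijectively onto a half-line of integers. Put
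$G=(\ker\chi)'\subset E$; this group has rank $d-1$.

The translates of $\tilde mW$ by $G$ have disjoint interiors. Otherwise
Proposition~\ref{p:sandwich} would give arbitrarily large points $x$, $x+g$ of
the spectrum with $0\neq g\in\ker\chi$. In particular, $G$ is a lattice in $E$.

The translates of $mW$ by $G$ cover $E$. Indeed, let $\Delta$ be a recurring
distance. The group $\OO'=G+\Z\Delta'$ is dense in $E$, so the multiples
$n\Delta'$ with $n$ large are dense in the torus $E/G$. Each of them is
congruent modulo $G$ to a point of $X^m(\beta)'\subset o_m+mW$.

Assume that this happens for infinitely many $m$. By Mahler's compactness
theorem, a subsequence of the lattices $G/m$ converges. As $\tilde m/m\to1$,
the translates of $W$ by the limit lattice tile $E$. By a classical theorem of
Minkowski, $W$ is then a polytope. Each segment
$[-\frac12,\frac12](\beta^j)'$ is a Minkowski summand of $W$, and is therefore
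parallel to one of its finitely many edges. So two of the vectors $(\beta^j)'$
are proportional, and $\beta_2^k=\beta_3^k$ for some $k\geq1$. Apply an
automorphism of the splitting field sending $\beta_2$ to $\beta$. It shows that
another conjugate has modulus $\beta$, a contradiction.
\end{proof}

\section{Comments}

\begin{itemize}
\item Some lower bound on $m$ is needed in Theorem~\ref{t:algebraic}. The
spectrum has $O\big((m+1)^{1+\log T/\log\beta}\big)$ points below $T$,
so~\eqref{eq:order} fails when $m+1<M$. On the other hand, $\Lambda\leq2^dM$.
We have not determined the exact threshold. In particular, our results do not
settle Komornik's conjecture, recalled in~\cite{AK,Feng}, that $L^1(\beta)=0$
for every non-Pisot $\beta$ below the golden ratio.

\item Lemmas~\ref{l:box} and~\ref{l:round} do not require a real base. Let
$\gamma$ be a complex Pisot number of degree $d\geq3$, and define $x'$, $W$ and
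$o_m$ using its $d-2$ conjugates in the unit disc. The numbers $\gamma^{-j}$
lie in no closed half-plane bounded by a line through $0$. So for small
$\varepsilon>0$, the point $0$ is interior to
$\{\sum_{j\geq1}t_j\gamma^{-j} : \varepsilon\leq t_j\leq1-\varepsilon\}$.
Repeat the proof of Proposition~\ref{p:sandwich} with
$I=[\varepsilon m,(1-\varepsilon)m]$ and with $\gamma^n$ in place of
$\sigma_n$. For $m\geq\Lambda/(2\varepsilon)$, it shows that $X^m(\gamma)$
contains every $x\in\Z[\gamma]$ with $x'$ interior to
$o_m+(1-2\varepsilon)mW$. By Lemma~\ref{l:box}, the minimal distance and the
covering radius of $X^m(\gamma)$ are both of order $m^{1-d/2}$, and only $O(1)$
vectors join Voronoi neighbours. The number of Voronoi cells up to translation
is therefore bounded independently of $m$. For a class of cubic units, the
order $m^{-1/2}$ was found in~\cite{HP}.
\end{itemize}

\begin{thebibliography}{99}

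\bibitem{Akiyama} S. Akiyama, On the boundary of self affine tilings generated
by Pisot numbers, J. Math. Soc. Japan 54 (2002), 283--308.

\bibitem{AK} S. Akiyama, V. Komornik, Discrete spectra and Pisot numbers,
J. Number Theory 133 (2013), 375--390.

\bibitem{Babai} L. Babai, On Lov\'asz' lattice reduction and the nearest
lattice point problem, Combinatorica 6 (1986), 1--13.

\bibitem{BM} C. Bandt, Y. Meyer, Quasicrystal model sets from overlapping
self-similar attractors, arXiv:2605.25223 (2026).

\bibitem{Barge} M. Barge, The Pisot conjecture for $\beta$-substitutions,
Ergodic Theory Dynam. Systems 38 (2018), 444--472.

\bibitem{BH02} P. Borwein, K. G. Hare, Some computations on the spectra of
Pisot and Salem numbers, Math. Comp. 71 (2002), 767--780.

\bibitem{BH03} P. Borwein, K. G. Hare, General forms for minimal spectral
values for a class of quadratic Pisot numbers, Bull. London Math. Soc. 35
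(2003), 47--54.

\bibitem{Bugeaud} Y. Bugeaud, On a property of Pisot numbers and related
questions, Acta Math. Hungar. 73 (1996), 33--39.

\bibitem{ES} M. Einsiedler, K. Schmidt, Markov partitions and homoclinic points
of algebraic $\Z^d$-actions, Proc. Steklov Inst. Math. 216 (1997), 259--279.

\bibitem{EJK} P. Erd\H{o}s, I. Jo\'o, V. Komornik, Characterization of the
unique expansions $1=\sum q^{-n_i}$ and related problems, Bull. Soc. Math.
France 118 (1990), 377--390.

\bibitem{Feng} D.-J. Feng, On the topology of polynomials with bounded integer
coefficients, J. Eur. Math. Soc. 18 (2016), 181--193.

\bibitem{FW} D.-J. Feng, Z.-Y. Wen, A property of Pisot numbers, J. Number
Theory 97 (2002), 305--316.

\bibitem{Garsia} A. M. Garsia, Arithmetic properties of Bernoulli convolutions,
Trans. Amer. Math. Soc. 102 (1962), 409--432.

\bibitem{GH} D. Garth, K. G. Hare, Comments on the spectra of Pisot numbers,
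J. Number Theory 121 (2006), 187--203.

\bibitem{Hare} K. G. Hare, The structure of the spectra of Pisot numbers,
J. Number Theory 105 (2004), 262--274.

\bibitem{HM} A. Haynes, J. Marklof, Higher dimensional Steinhaus and Slater
problems via homogeneous dynamics, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020),
537--557.

\bibitem{HP} T. Hejda, E. Pelantov\'a, Spectral properties of cubic complex
Pisot units, Math. Comp. 85 (2016), 401--421.

\bibitem{Komatsu} T. Komatsu, An approximation property of quadratic
irrationals, Bull. Soc. Math. France 130 (2002), 35--48.

\bibitem{KLP} V. Komornik, P. Loreti, M. Pedicini, An approximation property of
Pisot numbers, J. Number Theory 80 (2000), 218--237.

\bibitem{MPP} Z. Mas\'akov\'a, K. Pastir\v{c}\'akov\'a, E. Pelantov\'a,
Description of spectra of quadratic Pisot units, arXiv:1402.1582 (2014).

\bibitem{Schlottmann} M. Schlottmann, Cut-and-project sets in locally compact
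Abelian groups, in: Quasicrystals and Discrete Geometry, Fields Inst. Monogr.
10, Amer. Math. Soc., 1998, 247--264.

\bibitem{Skriganov} M. M. Skriganov, Constructions of uniform distributions in
terms of geometry of numbers, St. Petersburg Math. J. 6 (1995), 635--664.

\bibitem{Zaimi} T. Za\"imi, Une remarque sur le spectre des nombres de Pisot,
C. R. Math. Acad. Sci. Paris 347 (2009), 5--8.

\end{thebibliography}

\end{document}
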